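\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\title{Normal bundles of nonspecial curves in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general rational curve in a Grassmannian has $2$-balanced normal bundle, by a theorem of Coskun, Larson and Vogt. We extend this theorem to general nonspecial curves of every genus. There are exactly three exceptions, all in $\Gr(2,4)$, which is also the only Grassmannian for which we assume characteristic zero. The constant $2$ is optimal for elliptic curves in infinitely many Grassmannians. Once the genus exceeds an explicit bound, however, we show that the normal bundle satisfies interpolation in every nonspecial degree.
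\end{abstract}

\maketitle

\section{Introduction}

How many general points of a variety $X$ lie on a curve of given degree and genus? The first-order deformations of a curve $C$ that still pass through a divisor $D\subset C$ are the sections of $N_{C/X}(-D)$, so the question leads to the cohomology of these twists. On a rational curve, this cohomology records the splitting type of the normal bundle. Here we bound it for curves of arbitrary genus in Grassmannians. The ground field is algebraically closed, and its characteristic is unrestricted unless we say otherwise.

Let $F$ be a vector bundle on a smooth curve which is \defi{nonspecial}, meaning that $H^1(F)=0$. Write $h^i_m(F)=h^i(F(-D))$ for a general effective divisor $D$ of degree $m$, and set
\[m_-(F)=\max\{m: h^1_m(F)=0\},\qquad m_+(F)=\min\{m:h^0_m(F)=0\}.\]
We call $F$ \defi{$j$-balanced} if $m_+(F)-m_-(F)\le j$, and \defi{balanced} if it is $1$-balanced. On $\pp^1$, the number $m_+-m_-$ is the largest difference between the degrees of two summands, so these words have their usual meaning. In any genus, $F$ is balanced exactly when it satisfies interpolation in the sense of \cite{ALY,LV}.

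Let $S$ be the tautological subbundle on the Grassmannian $\Gr(a,a+b)$ of $a$-planes in a vector space $V$ of dimension $a+b$. A curve $C$ in $\Gr(a,a+b)$ is \defi{nonspecial} if $H^1(S^\vee|_C)=0$. The nonspecial curves of degree $d$ and genus $g$ form an irreducible family. This family contains curves whose $a$-planes span $V$ precisely when
\[d\ge ag+b\]
(see Lemma~\ref{lem:family}). For $a=1$, this is the classical nonspecial range $d\geq g+b$ in $\pp^b$.

In projective space, interpolation was established for rational curves by Sacchiero \cite{Sa}, for nonspecial curves by Atanasov, Larson and Yang \cite{ALY}, and for all Brill--Noether curves by Larson and Vogt \cite{LV}, up to explicit exceptions. For the other Grassmannians, the results on normal bundles that we know of concern genus zero; see \cite{survey} for a survey. Ran \cite{Ran} constructed infinitely many families of rational curves with balanced normal bundle. Coskun, Larson and Vogt \cite{CLV} proved that the normal bundle of a general rational curve is always $2$-balanced, and conjectured when it is balanced. Cao \cite{Cao} proved their conjecture for $\Gr(2,5)$, and for $\Gr(2,4)$ and $\Gr(2,6)$ in characteristic zero. Our main result extends the theorem of Coskun, Larson and Vogt to the whole nonspecial range.

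\begin{thm}\label{thm:main}
Let $2\le a\le b$ and $d\ge ag+b$. If $a=b=2$, assume that the characteristic is zero. Let $C$ be a general nonspecial curve of degree $d$ and genus $g$ in $\Gr(a,a+b)$. Then $N_{C/\Gr(a,a+b)}$ is $2$-balanced, except exactly when
\[a=b=2\quad\text{and}\quad (d,g)\in\{(4,1),(5,1),(6,2)\}.\]
\end{thm}

The case $g=0$ is due to \cite{CLV} and is an input to our proof. In large genus, we obtain the best possible conclusion.

\begin{thm}\label{thm:large}
In the setting of Theorem~\ref{thm:main}, let $\ell=\lceil b/a\rceil$. If
\[g\ge(2\ell+1)(\ell+4)(ab-1),\]
then $N_{C/\Gr(a,a+b)}$ is balanced for every $d\ge ag+b$.
\end{thm}

If $h^1_m$ of its normal bundle vanishes, a curve deforms to pass through $m$ general points. Together with a dimension count, this answers the opening question to within one point, and exactly in large genus.

\begin{cor}
In the setting of Theorem~\ref{thm:main}, and outside its three exceptions, the largest number of general points of $\Gr(a,a+b)$ on a nonspecial curve of degree $d$ and genus $g$ is either
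\[\left\lfloor\frac{(a+b)d-(ab-3)(g-1)}{ab-1}\right\rfloor\]
or one less. Under the hypothesis of Theorem~\ref{thm:large}, it is the displayed number.
\end{cor}

The following examples account for the exceptions in Theorem~\ref{thm:main}, and show that it is sharp in positive genus.

\subsection{The Pl\"ucker exceptions}\label{ss:plucker}
Let $a=2$, and write $N$ for the normal bundle. The Pl\"ucker bundle $\O_C(1)$ is a quotient of $S^\vee|_C$, so $h^0(\O_C(1))=d-g+1$. If this is less than $\dim\wedge^2V$, then $C$ lies in a hyperplane section. This gives a nonzero map $N\to\O_C(1)$, and hence $m_-(N)\le d-g+1$.

In $\Gr(2,4)$, the kernel of this map has rank $2$ and Euler characteristic at least $3d$, so $m_+(N)\ge 3d/2$. Thus $m_+-m_-\ge3$ for $(d,g)=(5,1)$ and $(6,2)$. For $(d,g)=(4,1)$, the curve lies on a smooth quadric surface, and $N$ is an extension of $\O_C(1)^2$ by $\O_C(2)$. Thus $m_-\le4$ and $m_+\ge8$.

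In $\Gr(2,5)$ with $(d,g)=(13,5)$, we get $m_-(N)\le 9$, whereas $\chi(N)/\rk N=53/5$. This bundle is therefore not balanced.

\subsection{The Fibonacci examples}
The equation $p^2+q^2+1=3pq$ has the infinitely many solutions $(1,1),(1,2),(2,5),(5,13),\dots$. Take $(a,b)=(2p,2q)$, $g=1$ and $d=a+b$. By \cite{At}, the general bundle $S^\vee|_C$ is a sum of two bundles of rank $p$ and degree $p+q$. Since $V^\vee=H^0(S^\vee|_C)$, the curve lies in $\Gr(p,p+q)\times\Gr(p,p+q)$. Its normal bundle in this product has rank $2pq-1$ and degree $10pq-2$. The corresponding quotient of $N$ has rank $2pq$ and the same degree. Hence $h^0_5(N)\ge3$ and $h^1_5(N)\ge2$, and $N$ is not balanced.

\subsection{Question}
Below the bound of Theorem~\ref{thm:large}, we do not determine which of these $2$-balanced bundles are balanced. In particular, we prove nothing new about the genus zero conjecture of \cite{CLV}. The examples above suggest the following.

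\begin{ques}
Does Theorem~\ref{thm:large} hold for all $g\ge6$, whatever the values of $a$ and $b$?
\end{ques}

\subsection*{Strategy}
We run the Euclidean algorithm on $(a,b)$. After the preliminaries in \S\ref{sec:prelim}, we show in \S\ref{sec:span} that $2$-balancedness survives modifications made in pairs, even when the two members of a pair depend on each other. In \S\ref{sec:two}, we settle $\Gr(a,2a)$ and $\Gr(2,5)$ using an analogue of the two-secant lines of \cite{ALY}. In \S\ref{sec:sub}, we pass from $(a,b)$ to $(a,b-a)$ by moving part of the curve into a smaller Grassmannian; related degenerations along Schubert cycles appear in genus zero in \cite{Ran}. We prove both theorems in \S\ref{sec:proof}. The idea used there of bounding $m_-$ and $m_+$ by two different specializations is taken from \cite{CLV}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $X=\Gr(a,V)$, let $Q$ be its tautological quotient bundle, and put $E=S^\vee$, so that $T_X=E\otimes Q$. A \defi{curve in $X$} is an unramified map from a connected nodal curve. We suppress pullbacks, write $S_x\subset V$ for the $a$-plane at a point $x$, and write $N_C$ for the normal bundle of the map. It has rank $ab-1$ and
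\[\chi(N_C)=(a+b)d-(ab-3)(g-1).\]
If $C$ is smooth and nonspecial, then $N_C$ is nonspecial, being a quotient of $E\otimes V$.

For a bundle $F$, a smooth point $x$, and a vector or subspace $U$ of the fiber $F_x$, let $F[x\to U]$ be the sheaf of sections of $F(x)$ whose polar part lies in the span of $U$. We call it the \defi{modification} of $F$ towards $U$. If $Y=C'\cup Z$ is a nodal curve in $X$, then $N_Y|_{C'}$ is the modification of $N_{C'}$ towards the tangent directions of $Z$ at the nodes \cite[Corollary 3.2]{HH}.

\subsection{Rational curves and projective spaces}
We rely on two theorems, both valid in every characteristic.

\begin{thm}[{\cite[Theorem 1.1]{CLV}}]\label{thm:clv}
A general rational curve of any degree in a Grassmannian has $2$-balanced normal bundle.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{LV}}]\label{thm:lv}
A general nonspecial curve of genus $g\ge1$ and degree $d\geq g+r$ in $\pp^r$, $r\geq 3$, has balanced normal bundle unless $(d,g,r)$ is $(5,2,3)$, $(6,2,4)$ or $(7,2,5)$.
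\end{thm}

We also use that $E$ and $Q$ are balanced on a general rational curve; see \cite[\S1.3]{CLV}, where this is credited to Mandal.

\subsection{\boldmath $2$-balanced bundles in arbitrary genus}
For a nonspecial bundle $F$, put
\[\sigma(F)=\chi(F)/\rk F,\qquad I(F)=[m_-(F),m_+(F)].\]
The interval $I(F)$ contains $\sigma(F)$, and equals $[\lfloor\sigma(F)\rfloor,\lceil\sigma(F)\rceil]$ when $F$ is balanced. It can only shrink under generization. The interval of a direct sum is the convex hull of the intervals of the summands, and contains the interval of any extension of them. Nonspecial line bundles are $0$-balanced.

For $j\ge1$, the bundle $F$ fails to be $j$-balanced if and only if $h^1_m(F)>0$ and $h^0_{m+j-1}(F)>0$ for some $m$. For any point $x$, semicontinuity gives
\begin{equation}\label{eq:twist}
h^i_{m+1}(F(x))\le h^i_m(F).
\end{equation}
In particular, twisting by an effective divisor preserves $j$-balancedness.

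The next lemma is the form of \cite[Lemma 2.3]{CLV} that we need.

\begin{lem}\label{lem:sandwich}
Suppose that $\cA$ is balanced, $\cB$ is $2$-balanced, and $\cA\oplus\cB$ is not $2$-balanced.
\begin{enumerate}
\item If $\sigma(\cA)\le\sigma(\cB)$, then $m_-(\cA\oplus\cB)=\lfloor\sigma(\cA)\rfloor$.
\item If $\sigma(\cA)\ge\sigma(\cB)$, then $m_+(\cA\oplus\cB)=\lceil\sigma(\cA)\rceil$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) we have $m_+(\cB)\ge m_+(\cA)$. Since $I(\cA)\not\subset I(\cB)$, it follows that $m_-(\cB)>m_-(\cA)$. Part (2) is symmetric.
\end{proof}

\subsection{Nonspecial curves and duality}
In this subsection $a\ge2$ and $b\ge1$, and we allow $b<a$.

\begin{lem}\label{lem:family}
Let $d\ge ag+b$. The smooth nonspecial curves of degree $d$ and genus $g$ in $X$ form a nonempty irreducible family. On its general member, $E$ is balanced and the planes $S_x$ span $V$. If $b\le a$, then also $H^1(Q)=0$.
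\end{lem}
\begin{proof}
A map to $X$ consists of a pair $(C,E)$ and a linear map $V^\vee\to H^0(E)$ whose image generates $E$. The family is thus open in a vector bundle over the irreducible stack of pairs with $H^1(E)=0$. Bundles on nodal curves are unobstructed, and sections of nonspecial bundles deform with them. So a nonspecial map from a nodal curve extends over every smoothing of its source.

Let $C_0$ be a general rational curve of degree $d-ag\ge b$, and let $R$ be a general rational curve of degree $a$. Then $Q|_{C_0}$ and $E|_R=\O(1)^a$ are ample, so $T_X$ is ample on both curves. Hence both pass through two general points of $X$. As $N_R$ has a summand of degree at least $2$, the tangent directions of $R$ at these points can be moved. We can therefore attach $g$ such curves $R$ to $C_0$, each at two points, to get a nodal curve in $X$ of degree $d$ and genus $g$. It has $H^1(E)=0$ because $H^1(E|_R(-2))=0$. If $b\le a$, then $Q|_R$ is ample, and so $H^1(Q)=0$ as well.

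On the general member, $E$ is a general bundle. It is balanced, since it specializes to a sum of nonspecial line bundles whose degrees differ by at most one. Finally, $h^0(E)=d+a(1-g)\ge a+b$, so a general map $V^\vee\to H^0(E)$ is injective.
\end{proof}

The identification $\Gr(a,V)=\Gr(b,V^\vee)$ swaps $E$ and $Q$. If $b\le a$ and $g\ge1$, then $ag+b\ge bg+a$. In that case Lemma~\ref{lem:family} shows that a general nonspecial curve in $\Gr(a,V)$ is also a general nonspecial curve in $\Gr(b,V^\vee)$.

\subsection{Specialization}
Let $Y=C'\cup Z$ be a nodal curve with $C'$ smooth and connected, and let $\Gamma=C'\cap Z$. A \defi{twister} is any line bundle $\cT$ on $Y$ obtained by gluing $\O_{C'}(\Gamma)$ to $\O_Z(-\Gamma)$. The freedom to choose the gluing constants will be important.

\begin{lem}\label{lem:spec}
Let $Y=C'\cup Z$ be a nonspecial curve in $X$, and let $C$ be a general nonspecial curve of the same degree and genus.
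\begin{enumerate}
\item If $\cT$ is trivial or a twister, and $D$ is an effective divisor of degree $m$ on the smooth locus of $Y$, then $h^i_m(N_C)\le h^i(N_Y\otimes\cT(-D))$.
\item If $N_Y|_Z(-\Gamma-D_Z)$ has no cohomology for an effective divisor $D_Z\subset Z$ of degree $s$ on the smooth locus of $Y$, then $I(N_C)\subset s+I(N_Y|_{C'})$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a smoothing of $Y$ with parameter $\epsilon$, and with local equations $pq=\lambda_i\epsilon$ at the nodes. The map to $X$ and the divisor $D$ extend over it. The line bundle $\O(Z)$ is trivial on the general fiber and restricts to a twister on $Y$. Rescaling $\lambda_i$ rescales the gluing constant at the $i$th node, so every twister occurs. Now (1) follows from semicontinuity. For (2), apply (1) with $\cT$ trivial and use the sequence $0\to N_Y|_Z(-\Gamma)\to N_Y\to N_Y|_{C'}\to0$.
\end{proof}

\section{Spanning modifications}\label{sec:span}

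All bundles in this section are nonspecial bundles on a smooth curve.

\begin{defin}
An irreducible family of pairs $(x,v)$ with $v\in F_x$ is \defi{spanning} if it is not contained in a proper subbundle of $F$. The point $x$ may be fixed or may move.
\end{defin}

\begin{lem}\label{lem:G}
Suppose that $h^1_m(F)>0$. Let $D$ be general of degree $m-1$, and let $G\subset F$ be the saturation of the subsheaf generated by $H^0(F(-D))$. Then $G\ne F$. If $x_1,\dots,x_k$ are distinct points and $v_i\in F_{x_i}\smallsetminus G_{x_i}$, then $F'=F[x_1\to v_1]\cdots[x_k\to v_k]$ satisfies
\[h^0_{m-1+k}(F')=h^0_{m-1+k}(F).\]
\end{lem}
\begin{proof}
If $G=F$, then each of $m$ general points imposes $\rk F$ new conditions on $H^0(F)$, and so $h^1_m(F)=0$.

The hypothesis on the $v_i$ says that $G$ is still a subbundle of $F'$. The space $H^0(F(-D))$ has codimension at most $k$ in $H^0(F'(-D))$, and consists of sections of $G$. So the image of $H^0(F'(-D))$ in $H^0(F'/G)$ has dimension at most $k$. A section of $F'(-D)$ vanishing at $k$ more general points therefore lies in $G\subset F$.
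\end{proof}

The case $k=1$ gives a standard fact; compare the linearly general modifications of \cite[\S4]{ALY}.

\begin{cor}\label{cor:single}
Let $F$ be $j$-balanced, with $j\ge1$. The modification of $F$ towards a general member of a spanning family is $j$-balanced. After at least $j\rk F$ successive modifications of this kind, the result is balanced.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:G}, whenever $h^1_m>0$, such a modification lowers $h^1_m$ by one and leaves $h^0_{m'}$ unchanged for all $m'\ge m$. This proves the first statement. For the second, note that $h^1_m(F)\le j\rk F$ for $m\le m_+(F)$, while $h^0_m(F)=0$ for larger $m$.
\end{proof}

Our degenerations produce vectors in pairs governed by the same parameters, and different pairs may share a point. Such modifications can destroy balancedness, but they preserve $2$-balancedness.

\begin{prop}\label{prop:pairs}
Let $F_0$ be $2$-balanced. Choose vectors in its fibers in finitely many steps, as follows. At each step, take the general member $(x,v,y,w)$ of an irreducible family, which may depend on the earlier choices, such that $x\ne y$ and both $(x,v)$ and $(y,w)$ are spanning. Suppose that no point carries more than $\rk F_0$ of the vectors. Then the vectors at each point are independent, and the modification of $F_0$ towards all of them is $2$-balanced.
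\end{prop}
\begin{proof}
Independence follows from the spanning condition. For a subset $J$ of the vectors, let $F_J$ be the modification of $F_0$ towards $J$. We prove that every $F_J$ is $2$-balanced, by induction on $|J|$. Suppose instead that
\[h^1_m(F_J)>0\quad\text{and}\quad h^0_{m+1}(F_J)>0.\]
Let $F\subset F_J$ be obtained by omitting the one or two vectors of $J$ that were chosen at the latest step. Then $h^1_m(F)>0$, so $h^0_{m+1}(F)=0$ by induction. Take $D$ and $G\subsetneq F$ as in Lemma~\ref{lem:G}; they do not depend on the latest step. By that lemma, we reach a contradiction if we show that each omitted vector $v$, at a point $x$ say, has nonzero image in $(F/G)_x$.

Let $F^x\subset F_J^x$ be obtained from $F\subset F_J$ by omitting all vectors at $x$. Both are $2$-balanced by induction, and the inclusion has colength at most one. Since $F_J\subset F_J^x(x)$, inequality \eqref{eq:twist} gives $h^0_m(F^x_J)>0$. Hence $h^1_{m-1}(F_J^x)=0$.

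We claim that $h^1_{m-1}(F^x)=0$ too. Otherwise, comparing Euler characteristics gives $h^0_{m-1}(F^x)=h^0_{m-1}(F^x_J)$. Then $h^0_m(F^x)=h^0_m(F^x_J)>0$, which contradicts the $2$-balancedness of $F^x$.

By the claim, $H^0(F(-D))$ surjects onto $F/F^x$, so $F=F^x+G$. Near $x$, this says that $F/G=F_0/(G\cap F_0)$. As $G\cap F_0$ is a proper subbundle of $F_0$ and $(x,v)$ is spanning, the image of $v$ is nonzero.
\end{proof}

\section{Two-secant degeneration}\label{sec:two}

From now on $2\le a\le b$. Let $x,y\in X$ satisfy $S_x\cap S_y=0$, and let $A\colon S_x\to S_y$ be an isomorphism. The graphs of $tA$, for $t\in\pp^1$, form a rational curve $R_A$ of degree $a$ through $x$ and $y$. Its tangent vectors there are $A$ and $A^{-1}$, and
\[E|_{R_A}\simeq\O(1)^a,\qquad Q|_{R_A}\simeq\O(1)^a\oplus\O^{b-a}.\]
Attaching $R_A$ to a nonspecial curve at $x$ and $y$ gives a nonspecial curve, and raises $(d,g)$ by $(a,1)$.

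Every general nonspecial curve specializes to a curve containing some $R_A$; in genus zero, take $R_A$ with lines attached. Consequently, two general points on it satisfy $S_x\cap S_y=0$, and its tangent vector at a general point is an injective map $S_x\to Q_x$.

\subsection{\boldmath The Grassmannian $\Gr(2,5)$}

\begin{prop}\label{prop:25}
Theorem~\ref{thm:main} holds for $(a,b)=(2,3)$.
\end{prop}
\begin{proof}
Let $C_0$ be a general rational curve of degree $d-2g\ge3$. Form $Y$ by attaching $g$ general conics $R_A$ at general pairs of points $x,y$ of $C_0$. The bundle $N_{R_A}$ is an extension of $E\otimes V/(S_x+S_y)\simeq\O(1)^2$ by $\O(2)^3$.

On $C_0$, the space $H^0(E(-2x-y))$ has codimension at least $5$ in $H^0(E)$, so it meets the general subspace $V^\vee$ trivially. This means that the tangent vector of $C_0$ at $x$ has nonzero image in $\O(1)^2$. The same holds at $y$. The fibers of $\O(1)^2$ at $x$ and $y$ are identified through $A$, so the two images are independent for general $A$. Hence $N_Y|_{R_A}\simeq\O(2)^5$.

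By Lemma~\ref{lem:spec}(2), it suffices to show that $N_Y|_{C_0}$ is $2$-balanced. This bundle is the modification of $N_{C_0}$ towards the $g$ pairs $(A,A^{-1})$. Both members of a pair are spanning, because the planes of $C_0$ span $V$. We conclude by Theorem~\ref{thm:clv} and Proposition~\ref{prop:pairs}.
\end{proof}

\subsection{\boldmath The Grassmannians $\Gr(a,2a)$}
Let $b=a$, and let $x,y$ be general points of a general nonspecial curve $C'$. Then $M=\Hom(S_x,S_y)$ is an affine chart of $X$ centered at $x$. Use a tangent vector of $C'$ at $y$ to identify $S_y$ with $S_x$. This identifies $M$, $T_xX$ and $T_yX$ with the algebra of $a\times a$ matrices, and the tangent vector at $y$ with the identity matrix $\one$. Let $f(t)\in M$ be a local parameterization of $C'$ at $x$, and let $v=f'(0)$.

For a section $\omega$ of $N_{C'}^\vee$, write $\omega_x,\omega_y\in M^\vee$ for its values at $x$ and $y$, and $\omega'_x$ for its derivative at $x$ in the chart $M$. Suppose that $v,A,A^2$ are independent, and that $F$ is a bundle that agrees with $N_{C'}$ near $x$ and $y$. Define $F\langle A\rangle$ to be the dual of the subsheaf of $F^\vee$ given by the four conditions
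\begin{equation}\label{eq:four}
\omega_x(A)=\omega_x(A^2)=\omega'_x(A)=\omega_y(A^{-1})=0.
\end{equation}

\begin{lem}\label{lem:four}
Attach curves $R_{A_1},\dots,R_{A_k}$ as above to $C'$ at disjoint pairs of points. If $N_{C'}\langle A_1\rangle\cdots\langle A_k\rangle$ is $2$-balanced, then so is the normal bundle of a general nonspecial curve with the degree and genus of the union $Y$.
\end{lem}
\begin{proof}
The curves are treated independently, so consider one of them, $R=R_A$. We have $N_R=(M/A)\otimes\O(2)$. The two charts are related by matrix inversion, so the class of $Z\in M$ has direction $A^{-1}ZA^{-1}$ at $y$. Hence $N_Y|_R=N_R[x\to v][y\to A^2]$. This is $\Pi\oplus\O(2)^{a^2-3}$, where $\Pi\simeq\O(3)^2$ is the saturation of the span of $v$ and $A^2$.

For a twister $\cT$, we get $N_Y\otimes\cT|_R\simeq\O(1)^2\oplus\O^{a^2-3}$. So for $D\subset C'$, the cohomology of $N_Y\otimes\cT(-D)$ is that of the subsheaf of $N_Y|_{C'}(x+y-D)$ given by
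\[u(x)\equiv\lambda u(y)\pmod{\Pi}.\]
Here $\lambda\neq 0$ is arbitrary. As $\lambda\to0$, this subsheaf specializes to $N_Y|_{C'}[x\to\Pi_x](y-D)$.

Near $x$, the curve $Y$ lies on the smooth surface $\Sigma=\{f(t)+sA\}$. The line bundle $N_{Y/\Sigma}$ restricts on $R$ to the saturation of the constant vector field $v$, and on $C'$ to the saturation of the constant vector field $A$. Seen from $C'$, the plane $\Pi_x$ is therefore spanned by $A/t$ and $A^2$. So $N_Y|_{C'}[x\to\Pi_x]$ is obtained from $N_{C'}[y\to A^{-1}]$ by adjoining $A/t^2$ and $A^2/t$ at $x$. This is $N_{C'}\langle A\rangle$. Now apply Lemma~\ref{lem:spec}(1) and \eqref{eq:twist}.
\end{proof}

\begin{lem}\label{lem:matrix}
Let $a\ge3$. Let $\phi_1,\phi_2$ and $\psi_1,\psi_2$ be two pairs of independent linear forms on $M$. Then for general $A$,
\[\phi_1(A)\phi_2(A^2)\ne\phi_2(A)\phi_1(A^2)\quad\text{and}\quad\phi_1(A)\psi_2(A^{-1})\ne\phi_2(A)\psi_1(A^{-1}).\]
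\end{lem}
\begin{proof}
We first show that if a hyperplane $H=\{Z:\tr(LZ)=0\}$ is closed under squaring, then $L$ is scalar. Indeed, the quadratic form $\tr(LZ^2)$ then has a linear factor, so the map $Z\mapsto LZ+ZL$ has rank at most $2$. A nonscalar $L$ degenerates, under conjugation and scaling, to a nilpotent matrix of rank one. For such a matrix, the map has rank $2a-2>2$.

If the first inequality fails identically, then every hyperplane in the pencil spanned by $\phi_1,\phi_2$ is closed under squaring. This is impossible.

If the second fails identically, then inversion sends the invertible elements of $H=\ker\phi_1$ into a hyperplane $H'$. Multiplying $H$ by the inverse of one of them, we may assume that $\one\in H$. Expanding $(\one-sZ)^{-1}$ shows that $H'$ contains all powers of every $Z\in H$. So $H=H'$ is closed under powers, and must be the space of traceless matrices. But the permutation matrices of a $2$-cycle and a $3$-cycle, padded with zeros, are traceless and have powers of trace $2$ and $3$. This is a contradiction in every characteristic.
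\end{proof}

\begin{prop}\label{prop:diag}
Theorem~\ref{thm:main} holds for $a=b\ge3$.
\end{prop}
\begin{proof}
Take $C'=\pp^1$ of degree $d-ag$. For general $A$, the matrices $v,A,A^2$ are independent by Lemma~\ref{lem:matrix}. By Theorem~\ref{thm:clv} and Lemma~\ref{lem:four}, it suffices to show that if $F$ is $2$-balanced, then so is $F\langle A\rangle$. Twist $F$ so that its summands have degrees in $[0,2]$ and $U=H^0(F^\vee)\ne0$. Note that $U$ injects into every fiber of $F^\vee$. Choose a coordinate $t$ with $x=0$ and $y=\infty$.

Suppose that $\dim U\ge2$, and consider $U\oplus tU\subset H^0(F^\vee(1))$. By Lemma~\ref{lem:matrix}, the first two conditions in \eqref{eq:four} are independent on $U$, and the last two are independent on $tU$. The first two vanish on $tU$. So all four are independent, and $H^1(F\langle A\rangle^\vee(1))=0$. Thus the summands of $F\langle A\rangle$ have degrees in $[0,2]$.

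Suppose that $U$ is spanned by a single section $u$. For general $A$, both $u_x(A)$ and $u_y(A^{-1})$ are nonzero. In particular, $H^0(F\langle A\rangle^\vee)=0$. The first two conditions are independent on $H^0(F^\vee(2))$, since $F^\vee(2)$ is globally generated. They vanish on $\langle tu,t^2u\rangle$, where the last two are independent. Thus the summands of $F\langle A\rangle$ have degrees in $[1,3]$.
\end{proof}

\subsection{\boldmath The Grassmannian $\Gr(2,4)$}

\begin{prop}\label{prop:24}
Theorem~\ref{thm:main} holds for $a=b=2$.
\end{prop}
\begin{proof}
View $X$ as a quadric in $\pp^5$. If a curve does not span $\pp^5$, then attaching a general one-secant line or two-secant conic enlarges its span. Since $h^0(\O_C(1))=d-g+1$, a general nonspecial curve has a span of dimension $\min(d-g,5)$. The cases with $g\ge1$ and $d-g\le4$ are the three exceptions, treated in \S\ref{ss:plucker}.

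We use induction on $g$, starting from Theorem~\ref{thm:clv}. Let $g\ge1$ and $d-g\ge5$, and let $C'$ be general of degree $d-2$ and genus $g-1$. Its span $\Lambda$ has dimension $4$ or $5$.

The Pl\"ucker coordinates of $Z\in M$ are $(1,Z,\det Z)$. The tangent line of $C'$ at $y$ is spanned by $(0,0,1)$ and $(0,\one,0)$. In characteristic zero, the divisor $3x+2y$ spans a $\pp^4$, which says that $\one,v,f''(0)$ are independent. By the Cayley--Hamilton theorem, Lemma~\ref{lem:four} applies for general $A$, and \eqref{eq:four} becomes
\begin{equation}\label{eq:four2}
\omega_x(A)=\omega_x(\one)=\omega'_x(A)=\omega_y(A)=0.
\end{equation}

The span of the tangent lines at $x$ and $y$ cuts out normal directions $u(x,y)\in N_{C'}|_x$ and $u(y,x)\in N_{C'}|_y$. They are the classes of $\one$ and $v$. As $y$ varies, $u(x,y)$ spans the fiber of $N_{C'/X\cap\Lambda}$ at $x$. To see this, let $l_x$ be the equation of the tangent hyperplane to $X$ at $x$, and let $l$ be a linear form that vanishes on the tangent line at $x$ and kills every $u(x,y)$. Then $l/l_x$ has zero derivative along $C'$, so $l$ is proportional to $l_x$ on $\Lambda$.

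\smallskip
\emph{Case 1: $\Lambda=\pp^5$.} Complete $\one,v,f''(0)$ to a basis of $M$ by a matrix $A_1$, and put $A=v+\epsilon A_1$. We have $\omega_x(v)=0$ and $\omega_x'(v)=-\omega_x(f''(0))$. So as $\epsilon\to0$, the conditions \eqref{eq:four2} specialize to $\omega_x=0$ and $\omega_y(v)=0$. Thus $N_{C'}\langle A\rangle$ specializes to $N_{C'}[y\to u(y,x)](x)$. This bundle is $2$-balanced by induction and Corollary~\ref{cor:single}.

\smallskip
\emph{Case 2: $\dim\Lambda=4$.} Here $C'$ has degree and genus $(4,0)$, $(5,1)$ or $(6,2)$. We claim that $X'=X\cap\Lambda$ is smooth and that $N'=N_{C'/X'}$ is $2$-balanced. Both conditions are open.

A smooth quadric threefold contains rational normal quartics. For a general one, $N'$ has degree $10$, and its summands have degree at most $6$ by Theorem~\ref{thm:clv}. This settles $(4,0)$. For the other two types, let $C''$ be a twisted cubic or an elliptic quartic on a smooth hyperplane section $X''$ of a smooth $X'$. Attach a general two-secant conic $R\subset X'$ to obtain $Y$. The computation in Lemma~\ref{lem:four} gives $N_{Y/X'}|_R\simeq\O(3)^2$, since now $v$ and $\one$ span $T_xX''$ and $A\notin T_xX''$. The bundle $N_{Y/X'}|_{C''}$ is an extension of $\O(1)(x+y)$, with $\chi=6$, by $N_{C''/X''}$, with $\chi=5$ or $8$. So $Y$ smooths in $X'$, and the claim follows as in Lemma~\ref{lem:spec}(2).

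For general $A$, the conic $R_A$ is transverse to $X'$, and we get an exact sequence
\[0\to N'[x\to u(x,y)]\to N_{C'}\langle A\rangle\to\O_{C'}(1)(2x+y)\to0.\]
A $2$-balanced bundle of rank $2$ has $h^1_m\le1$ whenever $h^0_m>0$. Since $u(x,y)$ is spanning, Lemma~\ref{lem:G} shows that the subbundle is balanced. Its Euler characteristic is $13$, $16$ or $19$, so its interval is $[6,7]$, $[8,8]$ or $[9,10]$. The quotient is a line bundle with $\chi=8$. Hence $N_{C'}\langle A\rangle$ is $2$-balanced.
\end{proof}

\section{Degeneration into a smaller Grassmannian}\label{sec:sub}

Put $b'=b-a$, and assume that $ab'\ge3$ and $d\ge ag+b$. Write $V=V'\oplus P$ with $\dim P=a$. Let $X'=\Gr(a,V')=\Gr(a,a+b')$, with quotient bundle $Q'$. Its normal bundle in $X$ is $E\otimes P$. Fix an integer $\delta\ge1$ with $d-a\delta\ge b'$, and set
\[\gamma=\min(\delta-1,g),\qquad s=\delta-\gamma,\qquad d'=d-a\delta,\qquad g'=g-\gamma.\]
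Then $d'\ge ag'+b'$. Let $C'$ be a general nonspecial curve of degree $d'$ and genus $g'$ in $X'$, and let $N'=N_{C'/X'}$.

Choose a general divisor $\Gamma=x_1+\dots+x_\delta$ on $C'$ and general isomorphisms $A_i\colon P\to S_{x_i}$. Define
\[\cA=(E\otimes P)[x_1\to A_1^{-1}]\cdots[x_\delta\to A_\delta^{-1}](\Gamma).\]
For $i\ne k$, let $e_{ik}\in N'_{x_i}$ be the class of $A_kA_i^{-1}\colon S_{x_i}\to V'/S_{x_i}$. For each $k$ with $2\le k\le\gamma+1$, choose one of the pairs
\[\text{type I: }(e_{k-1,k},\,e_{k,k-1}),\qquad\text{type II (for $k\ge3$): }(e_{k-1,k},\,e_{k-2,k}).\]
Assume that the chosen vectors at each point are independent. Let $\cB$ be the modification of $N'$ towards these $2\gamma$ vectors.

\begin{prop}\label{prop:sub}
For a general nonspecial curve $C$ of degree $d$ and genus $g$ in $X$,
\[I(N_C)\subset s+I(\cA\oplus\cB)\quad\text{and}\quad\sigma(N_C)=s+\sigma(\cA\oplus\cB).\]
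\end{prop}
\begin{proof}
\emph{Step 1: the nodal curve.} Partition $\Gamma$ into $\{x_1,\dots,x_{\gamma+1}\}$ and $s-1$ single points. Let $W=\Hom(P,V')$. For each part $\Gamma_B$, choose general scalars $t_i,\mu_i$, and map $B=\pp^1$ to $X$ by sending $t$ to the graph of
\[\beta(t)=\sum_{x_i\in\Gamma_B}\frac{\mu_iA_i}{t-t_i}\in W.\]
Near $t_i$, the bundle $S|_B$ is spanned by the vectors $(t-t_i)(\beta(t)p,p)$ with $p\in P$. So $t_i$ maps to $x_i$, and $E|_B=P^\vee\otimes\O(\Gamma_B)$. The tangent direction of $B$ at $x_i$ projects to $A_i^{-1}\in E\otimes P$. Elsewhere, $B$ is unramified for general $A_i$, because ramification at a given point imposes at least $a^2\geq 2$ conditions on them.

Attach these $s$ curves to $C'$ along $\Gamma$. The result $Y$ has degree $d$ and genus $g$. It is nonspecial since $H^1(E|_B(-\Gamma_B))=0$.

\smallskip
\emph{Step 2: a filtration of $N_Y$.} The bundle $N'$ is a subbundle of $N_Y|_{C'}$, with quotient $\cA(-\Gamma)$. Let $\cK$ be the kernel of $N_Y\to\cA(-\Gamma)$.

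Near a node, choose coordinates $p,q,u_j,z_j$ in which $C'$ is the $p$-axis, $B$ is the $q$-axis, and $X'=\{q=z_j=0\}$. The ideal of $Y$ is generated by $pq$, the $u_j$ and the $z_j$. A section of $N_Y$ lies in $\cK$ if and only if its values on $pq$ and on the $z_j$ are divisible by $q$. Equivalently, it is induced by a vector field tangent to $X'$. Therefore
\begin{equation}\label{eq:K}
0\to N'(-\Gamma)\to\cK\to\bigoplus_BK_B\to0,
\end{equation}
where $K_B\subset N_B$ is the image of the sheaf of sections of $T_X|_B$ that are tangent to $X'$ at $\Gamma_B$. The sheaf $\cK$ is glued from $N'$ and the $K_B$ along the natural maps $K_B|_{x_i}\to N'_{x_i}$.

For $w\in W$, the vector field $w/(t-t_i)$ on the chart $W$ sends $(t-t_i)(\beta(t)p,p)$ to $wp$. It is therefore regular at $x_i$ and tangent to $X'$ there, with value $\mu_i^{-1}wA_i^{-1}$. So $W\otimes\O(\Gamma_B)$ is contained in the sheaf of sections tangent to $X'$ at $\Gamma_B$. Both sheaves have degree $ab|\Gamma_B|$, so they are equal, and
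\[K_B=\bigl(W\otimes\O(\Gamma_B)\bigr)/T_B(-\Gamma_B).\]

\smallskip
\emph{Step 3: the connecting map.} Let $D\subset C'$ be general of degree $m$. Tensor $N_Y$ with a twister, and twist down by $D$ and by the point $\infty$ on each $B$. The graded pieces become $\cA(-D)$, $N'(-D)$, and the bundles
\[K_B(-\Gamma_B-\infty)=\bigl(W\otimes\O(-\infty)\bigr)/T_B(-2\Gamma_B-\infty).\]
The last bundle has $h^1=0$ and $h^0=2|\Gamma_B|-2$. Only the first part of the partition contributes, and it contributes $2\gamma$ sections. Let $\partial$ be the connecting map of \eqref{eq:K} from these sections to $H^1(N'(-D))$. It factors through $N'(\Gamma)/N'\simeq\bigoplus_iN'_{x_i}$.

The inclusion $N'\subset\cB$ also has colength $2\gamma$. Let $\partial_0\colon\cB/N'\to H^1(N'(-D))$ be its connecting map. We will show that $\rk\partial\ge\rk\partial_0$ for general choices. By Lemma~\ref{lem:spec}(1), this gives
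\[h^i_{m+s}(N_C)\le h^i_m(\cA)+h^i_m(\cB)\qquad(i=0,1).\]
The Euler characteristics on the two sides agree, so the proposition follows.

Consider $\xi_k=\mu_kA_k/(t-t_k)$ and $\eta_k=\mu_kA_k/(t-t_k)^2$. They define sections of $K_B(-\Gamma_B-\infty)$, because $\xi_k+(t-t_k)\beta'$ and $\eta_k+\beta'$ are regular at $t_k$. Their images in $\bigoplus_i N'_{x_i}$ are
\[\bar\xi_k=\sum_{i\ne k}\frac{\lambda_i\mu_ke_{ik}}{t_i-t_k},\qquad\bar\eta_k=\sum_{i\ne k}\frac{\lambda_i\mu_ke_{ik}-\lambda_k\mu_ie_{ki}}{(t_i-t_k)^2}.\]
Here $1\le i\le\gamma+1$, and the nonzero constants $\lambda_i$ can be prescribed freely by the choice of twister.

\smallskip
\emph{Step 4: the limit.} Put $\lambda_1=\mu_1=1$ and $\tau_k=t_k-t_{k-1}$. List the remaining parameters in blocks, for $k=2,\dots,\gamma+1$. The $k$th block is $(\tau_k,\lambda_k,\mu_k)$ for type I, and $(\tau_k,\mu_k,\lambda_k)$ for type II. Set the $j$th entry of the list equal to $\epsilon^{4^j}$, and let $\epsilon\to0$. A nonconstant monomial with exponents in $[-2,2]$ then tends to zero exactly when the last parameter occurring in it has positive exponent. For $i<k$, the difference $t_k-t_i$ has the order of $\tau_{i+1}$.

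It follows that the dominant term of $\bar\xi_k$ is the one in $e_{k-1,k}$. This term cancels in $\bar\eta_k+\bar\xi_k/\tau_k$, where the other coefficients have the following orders:
\[e_{ik}:\ \frac{\lambda_i\mu_k}{\tau_{i+1}\tau_k}\ \ (i\le k-2),\quad\frac{\lambda_i\mu_k}{\tau_{k+1}^2}\ \ (i>k);\qquad e_{ki}:\ \frac{\lambda_k\mu_i}{\tau_{i+1}^2}\ \ (i<k),\quad\frac{\lambda_k\mu_i}{\tau_{k+1}^2}\ \ (i>k).\]
The dominant term is the one in $e_{k,k-1}$ for type I, and the one in $e_{k-2,k}$ for type II. After rescaling, these $2\gamma$ elements therefore converge to the chosen basis of $\cB/N'$. Semicontinuity of rank gives $\rk\partial\ge\rk\partial_0$.
\end{proof}

We also need a variant in which the degree drops by an amount not divisible by $a$. It combines Proposition~\ref{prop:sub} with a version of the one-secant degeneration of \cite[Proposition 4.1]{CLV}. Let $0\le r<a$. Choose a general point $z\in C'$, and general $r$-dimensional subspaces $U\subset E_z$ and $P_0\subset P$. Put
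\[E^+=E[z\to U],\qquad P^+=(P\otimes\O)[z\to P_0],\qquad N^+=(E^+\otimes Q')/T_{C'}.\]
The tangent vector at $z$ is not in $U\otimes Q'_z$, so $N^+$ is a vector bundle. Define $\cA^+$ and $\cB^+$ in the same way as $\cA$ and $\cB$, starting from $E^+\otimes P^+$ and $N^+$.

\begin{prop}\label{prop:plus}
A general nonspecial curve $C^+$ of degree $d+r$ and genus $g$ in $X$ satisfies $I(N_{C^+})\subset s+I(\cA^+\oplus\cB^+)$.
\end{prop}
\begin{proof}
First let $C$ be any smooth nonspecial curve of degree $d$ in $X$, with a point $z$ and an $r$-dimensional subspace $U\subset E_z$. Suppose that $P_0\cap S_z=0$, and that
\begin{equation}\label{eq:hecke}
\bigl(E[z\to U]\otimes Q[z\to P_0]\bigr)/T_C
\end{equation}
is a vector bundle. We claim that it is a limit of normal bundles of nonspecial curves of degree $d+r$.

Let $\phi_0\in H^0(E\otimes V)$ be the inclusion of $S$. Since $H^1(E)=0$, there is a section $\phi_1$ of $E[z\to U]\otimes V$ whose polar part is a tensor of rank $r$ in $U\otimes P_0$. Consider $\phi_0+\epsilon\phi_1\colon E[z\to U]^\vee\to V\otimes\O$. Let $t$ be a coordinate at $z$. In suitable frames near $t=\epsilon=0$, this map is the direct sum of a split injection and $r$ copies of $(t,\epsilon)\colon\O\to\O^2$. So for general $\epsilon$ it defines a nonspecial map of degree $d+r$. Moreover, the double dual $\mathcal Q$ of its cokernel is a vector bundle, which restricts to $Q[z\to P_0]$ at $\epsilon=0$. The differential $T_C\to E[z\to U]\otimes\mathcal Q$ extends across the point $t=\epsilon=0$, and its cokernel is the required family.

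Apply the claim to the general fiber of the smoothing of $Y$ used above, with $z$ and $U$ specializing to the given data on $C'$. The bundles \eqref{eq:hecke} specialize to a bundle on $Y$ that equals $N_Y$ away from $z$. Since $Q|_{C'}=Q'\oplus(P\otimes\O)$, it equals $N^+\oplus(E^+\otimes P^+)$ near $z$. Steps 2--4 apply to this bundle unchanged.
\end{proof}

\section{The proofs of the main theorems}\label{sec:proof}

We begin by analyzing the bundles of \S\ref{sec:sub}, keeping the notation of that section.

\begin{lem}\label{lem:AB}
Assume Theorem~\ref{thm:main} for all smaller values of $a+b$. Then $\cA$ is balanced. Moreover, the types can be chosen so that the vectors at each point are independent and one of the following holds:
\begin{enumerate}
\item $\cB$ is $2$-balanced;
\item $\sigma(\cA)<\sigma(\cB)$ and $m_-(\cB)\ge\lfloor\sigma(\cA)\rfloor$.
\end{enumerate}
\end{lem}
\begin{proof}
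The bundle $E\otimes P$ is balanced by Lemma~\ref{lem:family}, and each $(x_i,A_i^{-1})$ is spanning. So $\cA$ is balanced by Corollary~\ref{cor:single} and \eqref{eq:twist}.

Suppose first that $g'=0$ or $(a,b')\ne(2,2)$. Then $N'$ is $2$-balanced. This is Theorem~\ref{thm:clv} if $g'=0$. If $g'\geq 1$ and $b'=1$, it follows from duality and Theorem~\ref{thm:lv}, whose exceptions violate $d'\ge ag'+1$. Otherwise it is the inductive hypothesis, after duality if $b'<a$.

We apply Proposition~\ref{prop:pairs}. The parameters of the step $k=2$ are $(x_1,A_1,x_2,A_2)$, and those of a step $k\ge3$ are $(x_k,A_k)$. The planes of $C'$ span $V'$, so $e_{21}$ and all $e_{ik}$ with $i<k$ are spanning. If $ab'\ge4$, use type II for all $k\ge3$. Each point then carries at most $3\le\rk N'$ vectors. If $ab'=3$, use type I throughout, so that each point carries at most $2=\rk N'$ vectors. In this case $b'=1$ and $S_{x_{k-1}}+S_{x_k}=V'$, so $e_{k,k-1}$ is spanning as well. Either way, (1) holds.

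It remains to treat $(a,b')=(2,2)$ with $g'\ge1$. Here $\gamma=\delta-1$, and we use type I throughout. Write $V'=V_1\oplus V_2$ with $\dim V_i=2$. Specialize $C'$ to a curve in $\pp V_1\times\pp V_2\subset X'$, given by two general pencils of degrees at least $g'+1$. These pencils are nonspecial and have no common ramification point. Then $N'=L_0\oplus L_1\oplus L_2$, where $L_0$ is the normal bundle in the surface and $L_1,L_2$ are the off-diagonal summands of $E\otimes Q'$. We have
\[\chi(L_0)=2d'+g'-1,\qquad\chi(L_1)=\chi(L_2)=d'-g'+1.\]

Up to scale, the $k$th pair consists of the $2\times2$ matrix $A_kA_{k-1}^{-1}$ and its adjugate. These matrices vary independently for different $k$. Specializing one to a general diagonal matrix puts both of its vectors in $L_0$. Specializing it to a matrix with a single off-diagonal entry puts both in $L_1$, or both in $L_2$. So we may assign each pair to any summand, raising its degree by $2$, provided that consecutive pairs go to different summands.

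Alternate between $L_1$ and $L_2$ until the three Euler characteristics are within $2$ of one another. From then on, cycle through $L_1,L_2,L_0$, which keeps them so. If the second stage is reached, then (1) holds. If not, the smallest Euler characteristic $u=d'-g'+1+2\lfloor\gamma/2\rfloor$ satisfies
\[d'-g'+\delta-1\le u\le\chi(L_0)-3.\]
Hence $\delta\le d'+2g'-3\le2d'-5$, and
\[\sigma(\cA)=\frac{d'}2+1-g'+\frac{5\delta}4\le u+2+\frac{\delta-2d'}4<u+1\le\sigma(\cB).\]
Since $m_-(\cB)\ge u$, this gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $a+b$. By Theorem~\ref{thm:clv} and Propositions~\ref{prop:25}, \ref{prop:diag} and \ref{prop:24}, we may assume that $g\ge1$ and $ab'\ge3$. Suppose that $N=N_C$ is not $2$-balanced. Write
\[d=ak+b'+r\quad\text{with}\quad0\le r<a.\]
Then $k\ge g+1$, and Proposition~\ref{prop:sub} applies for $1\le\delta\le k$. Put
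\[\alpha_\delta=s+\sigma(\cA)=\frac da+1-g+\delta\Bigl(1+\frac1{a^2}\Bigr).\]
The number $\sigma(N)$ is a weighted average of $\alpha_\delta$ and $s+\sigma(\cB)$. So Lemmas~\ref{lem:sandwich} and \ref{lem:AB} give
\begin{equation}\label{eq:bounds}
\alpha_\delta\le\sigma(N)\ \Longrightarrow\ m_-(N)\ge\lfloor\alpha_\delta\rfloor,\qquad\alpha_\delta\ge\sigma(N)\ \Longrightarrow\ m_+(N)\le\lceil\alpha_\delta\rceil.
\end{equation}
We have $\alpha_1<\sigma(N)$, because $d\geq b$ and $g\geq1$ imply
\[\sigma(N)-\Bigl(\frac da+1-g\Bigr)=\frac{(1+a^{-2})ad+2g-2}{ab-1}>1+\frac1{a^2}.\]

\smallskip
\emph{Case 1: $\alpha_k\ge\sigma(N)$.} Choose $\delta<k$ with $\alpha_\delta\le\sigma(N)\le\alpha_{\delta+1}$. Since $a^2\alpha_\delta$ is an integer, $\alpha_{\delta+1}=\alpha_\delta+1+a^{-2}\le\lfloor\alpha_\delta\rfloor+2$. By \eqref{eq:bounds}, the bundle $N$ is $2$-balanced, a contradiction.

\smallskip
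\emph{Case 2: $\alpha_k<\sigma(N)$.} For $\delta=k$, we have $\gamma=g$, and $C'$ is rational of degree $b'+r$. The inequality $\sigma(\cA)<\sigma(\cB)$ reads
\[k(1+a^{-2})<\frac{(1+a^{-2})a(b'+r)+2g-2}{ab'-1}.\]
If $b'\ge a$, then $a(b'+r)\le2(ab'-1)$, and the right side is at most $2(1+a^{-2})+g-1$. This contradicts $k\ge g+1$. Hence $b'<a$.

Now apply Proposition~\ref{prop:plus} with $d-r$ in place of $d$, and with $\delta=k$. The value of $s$ is unchanged. The curve $C'$ is rational of degree $b'$, so $Q'\simeq\O(1)^{b'}$, and $E^+$ is balanced of degree $b'+r$. Since $P^+\subset P\otimes\O(z)$, we have
\[\cA^+\subset(E^+\otimes P)[x_1\to A_1^{-1}]\cdots[x_k\to A_k^{-1}](\Gamma+z).\]
The bundle on the right is balanced, with $\sigma=\alpha_k-s+1$. Therefore $s+m_+(\cA^+)\le\lceil\alpha_k\rceil+1$.

Let $q=\lceil(b'+r)/a\rceil\in\{1,2\}$. We claim that the summands of $N^+$ have degree at most $q+1$. If $q=1$, then those of $E^+\otimes Q'$ have degree at most $2$, so $T_{C'}=\O(2)$ splits off and the claim follows. The same argument bounds the summands of $N'$ by $2$. Since $N^+\subset N'(z)$, this proves the claim for $q=2$.

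Finally, $\cB^+\subset N^+(x_1+\dots+x_{g+1})$, so
\[m_+(\cB^+)\le q+g+3\le q+k+2\le\lceil\alpha_k\rceil-s+1.\]
Thus $m_+(N)\le\lceil\alpha_k\rceil+1$. By \eqref{eq:bounds}, also $m_-(N)\ge\lfloor\alpha_k\rfloor$. So $N$ is $2$-balanced, again a contradiction.
\end{proof}

To pass from $2$-balanced to balanced, we trade genus for spanning modifications by attaching an elliptic curve at many points.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $n=(\ell+4)(ab-1)$. Let $C'$ be a general nonspecial curve in $X$ of degree $d-an$ and genus $g-n\ge2\ell n$. Let $\Gamma=x_1+\dots+x_n$ be a general divisor on $C'$.

\smallskip
\emph{Step 1: $H^1(T_X|_{C'}(-2\Gamma))=0$.} Specialize $C'$ to a general rational curve $C_0$ of degree $d-ag\ge b$, with $g-n$ curves $R_A$ attached at general pairs of points $p_j,q_j$. Specialize $\Gamma$ onto $C_0$. After tensoring with a twister, $T_X$ restricts on each $R_A$ to $\O^{a^2}\oplus\O(-1)^{a(b-a)}$. The values at $p_j$ of the sections of this bundle fill out $E\otimes S_{q_j}$. Letting the gluing constants degenerate as in Lemma~\ref{lem:four}, we see that it suffices to prove
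\[H^1\bigl(C_0,\,E\otimes\widetilde Q(-2\Gamma)\bigr)=0,\quad\text{where}\quad\widetilde Q=Q[p_1\to S_{q_1}]\cdots[p_{g-n}\to S_{q_{g-n}}].\]
The summands of $T_X|_{C_0}$ have degree at least $\ell$. So $\ell+1$ general points of $C_0$ are general in $X$, and their planes span $V$. Let the $p_j$ collide in $2n$ groups of $\ell$. The limit of $\widetilde Q$ then contains $Q\otimes\O_{\pp^1}(2n)$, which gives the vanishing.

Consequently, $C'$ can be made to pass through $n$ general points of $X$ with general tangent directions.

\smallskip
\emph{Step 2: the family.} Consider the curves $Y=C'\cup_\Gamma Z$ in $X$, where $C'$ is smooth and nonspecial, and $Z$ is a nodal curve of genus $1$ and degree $an$ on which $E(-\Gamma)$ has no cohomology. Such curves are nonspecial, of degree $d$ and genus $g$. Every section of $E|_{C'}$ extends uniquely to $Y$. So $Y$ is determined by the pointed curve $(C',\Gamma)$ in $X$, the abstract pointed curve $(Z,\Gamma)$, the bundle $E|_Z$, and its gluing to $E|_{C'}$. These data are subject only to open conditions, so the family is irreducible. We may therefore establish the next two open conditions on different members of it.

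\smallskip
\emph{Step 3: for general $Y$, the bundle $N_Y|_Z$ is $0$-balanced.} Start with a general nonspecial elliptic curve $Z$ of degree $an$, and a general $\Gamma\subset Z$. By Lemma~\ref{lem:family}, $E(-\Gamma)$ has no cohomology. Hence $H^1(T_X|_Z(-\Gamma))=0$, and $\Gamma$ is general in $X$. By Step 1, we can attach $C'$ along $\Gamma$ with general tangent directions. Since $n\ge2(ab-1)$, Theorem~\ref{thm:main} and Corollary~\ref{cor:single} show that $N_Y|_Z$ is balanced. Moreover,
\[\sigma(N_Y|_Z)=\frac{(a+b)an+n}{ab-1}=(\ell+4)(a^2+ab+1)\]
is an integer greater than $n$.

Let $D_Z$ be a general effective divisor of degree $\sigma(N_Y|_Z)-n>0$. As $Z$ has genus $1$, the class of $\Gamma+D_Z$ is general. Thus $N_Y|_Z(-\Gamma-D_Z)$ has no cohomology.

\smallskip
\emph{Step 4: for general $Y$, the bundle $N_Y|_{C'}$ is balanced.} As in Step 3, attach an elliptic curve $Z_0$ of degree $a(\ell+1)$ to a general $C'$ at $x_1,\dots,x_{\ell+1}$. These points are general in $X$, so the planes of $Z_0$ span $V$. For each $i>\ell+1$, join a general point $x_i\in C'$ to a general point of $Z_0$ by a general curve $R_{A_i}$. Taking $Z$ to be the union of $Z_0$ and the $R_{A_i}$ gives a member of our family.

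The bundle $N_{C'}$ is $2$-balanced by Theorem~\ref{thm:main}. After the modifications at $x_1,\dots,x_{\ell+1}$, it is $(\ell+3)$-balanced by \eqref{eq:twist}. The remaining modifications $[x_i\to A_i]$ are spanning, and there are
\[n-\ell-1\ge(\ell+3)(ab-1)\]
of them. So $N_Y|_{C'}$ is balanced by Corollary~\ref{cor:single}.

\smallskip
By Steps 3 and 4 and Lemma~\ref{lem:spec}(2), the bundle $N_C$ is balanced.
\end{proof}

\end{document}
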